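\documentclass[aps,prx,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Charged equilibrium states of arbitrary capacity in a laser powered micromaser battery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stream of thermal three-level atoms, driven by a laser as they cross a cavity, pumps energy into the field. In the known version of this quantum battery the cavity has no equilibrium state, apart from a metastable inversion of two adjacent Fock levels. We show that, with antisymmetric spatial profiles of the driving fields, the same effective Hamiltonian has an exact equilibrium state with inverted populations on the lowest $N+1$ Fock levels. This holds for any $N$ and for every atomic velocity. The ergotropy is $N$ photon energies minus a bounded term, and keeping the state costs no work. We bound the number of atoms needed to reach it and evaluate the work and the efficiency. For large $N$, the protocol attains the highest efficiency possible, at a given charge per atom, for any equilibrium battery that exchanges single photons and stays diagonal in the Fock basis. We also prove that no velocity-independent, diagonal, charged equilibrium can attract all initial states. For slow atoms, the charging is recovered in the full three-level model, without a dispersive approximation or fine tuning.
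\end{abstract}

\maketitle

\section{Introduction}

A mode of a high-quality cavity is a natural quantum battery~\cite{review}. Its energy ladder has no top, and cavity quantum electrodynamics offers precise control of the atoms that feed it~\cite{Haroche}. The unbounded ladder is also a difficulty, because something must stop the charging. In the micromaser battery~\cite{micro1,micro2}, a stream of atoms drives the field to an almost pure, effectively steady state. Coherence~\cite{Salvia}, optimal control~\cite{Crotti} and memory effects~\cite{Massa} improve the performance of such devices. These schemes use atoms prepared away from thermal equilibrium, and that preparation has its own thermodynamic price.

Bele\~no, Santos and Barra~\cite{BSB} avoided this price. Their atoms are thermal, and a laser supplies the work through a Raman transition of anti-Jaynes-Cummings type. When an atom is the battery, it relaxes to a charged equilibrium in the sense of Ref.~\cite{Barra2019}, which does not depend on the interaction times and is kept at no cost. When the cavity is the battery, they found that there is no equilibrium. The exception is a limit of high selectivity, in which two adjacent Fock levels are inverted. The ergotropy they obtain from this inversion is less than one photon energy, and at finite selectivity the state is only metastable.

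Several ways of stopping a photon ladder are known. Micromaser trapping states~\cite{FJM,Weidinger} split the Fock space into sectors that carry truncated Gibbs states~\cite{BP}. They need a specific interaction time, as does the stabilized version of Ref.~\cite{SR}. Number-selective interactions~\cite{Rosado,Li2024,LiuLi} end the ladder by leaving the next transition off resonance, so some leakage remains. The velocity-independent trapping of Ref.~\cite{Bastin} needs special coherent states of the atom and the field. The closest precedent is in trapped ions, where a zero of the nonlinear sideband coupling blocks one transition for all times~\cite{WVT,Cheng}. The coupling of an atom to a cavity is linear in the field and has no such zero.

Here we produce that zero with an echo. The second half of the atom's path undoes the first half for one photon number $N$, whatever the velocity, while the lower photon numbers are pumped. The effective model of Ref.~\cite{BSB} then has an exact equilibrium that stores about $N$ photons, with no selective limit. We show that the protocol can saturate the thermodynamic trade-off between speed and efficiency, and that its equilibrium states are the only charged ones of their kind. The tools are borrowed: echoes and zero-area pulses~\cite{Hahn,VV}, the hyperbolic secant pulse~\cite{DK,HC,SJH}, a thermodynamic speed limit~\cite{SFS,Lee,VS}, and adiabatic passage in a cavity~\cite{Parkins,Amniat}. To our knowledge, the velocity-independent cavity equilibrium, its optimality and the classification are new.

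The thermodynamic quantities are defined in section~\ref{sec2}. Section~\ref{sec3} introduces the model and the echo condition. In section~\ref{sec4} we obtain the charged state, the charging time and the efficiency. Section~\ref{sec5} proves two limits that apply to a whole class of batteries. Section~\ref{sec6} treats the full three-level atom, and we conclude in section~\ref{sec7}.

\section{Thermodynamic framework}\label{sec2}

We use the repeated interaction scheme of Refs.~\cite{Strasberg,BL,Barra2019}. The system $S$ is a cavity mode with $H_S=\hbar\omega a^\dag a$. It meets, one at a time, independent atoms $B$ in the thermal state $\omega_\beta(H_B)=e^{-\beta H_B}/{\rm Tr}\,e^{-\beta H_B}$. A crossing is described by a unitary $U_\tau$, where the time scale $\tau$ is inversely proportional to the atomic velocity. The state after the $i$-th atom is
\[
\rho^{(i)}={\rm Tr}_B\big[U_{\tau_i}\,\rho^{(i-1)}\otimes\omega_\beta(H_B)\,U_{\tau_i}^\dag\big].
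\]
All cavity states below are diagonal in the Fock basis, so the free evolution between atoms has no effect. The work done in a crossing is the change of $\langle H_S+H_B\rangle$, and the heat is minus the change of $\langle H_B\rangle$. As in Ref.~\cite{BSB}, we neglect cavity losses and atomic decay.

Let $\Pi_N$ project on the Fock states $\ket0,\dots,\ket N$. Suppose that, for some $H_S^*=f(a^\dag a)$,
\begin{equation}\label{comm}
[U_\tau,H_S^*+H_B]=0,\qquad [U_\tau,\Pi_N]=0 .
\end{equation}
We allow $N=\infty$ if $e^{-\beta H_S^*}$ has a trace. Then $\rho_{\rm eq}\propto\Pi_Ne^{-\beta H_S^*}$ is an \emph{equilibrium state}, with the following properties.
\begin{itemize}
\item The product $\rho_{\rm eq}\otimes\omega_\beta(H_B)$ commutes with $U_\tau$. Thus $\rho_{\rm eq}$ is invariant, and keeping it involves no work, heat or entropy production.
\item The change of $\langle H_B\rangle$ in a crossing is minus that of $\langle H_S^*\rangle$. The work done during the first $k$ crossings is therefore
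\begin{equation}\label{work}
W={\rm Tr}\big[(H_S-H_S^*)(\rho^{(k)}-\rho^{(0)})\big].
\end{equation}
\end{itemize}
Convergence to $\rho_{\rm eq}$ does not follow from Eq.~\eqref{comm}, and we will prove it separately.

The charge is measured by the ergotropy~\cite{ergotropy}, the largest energy that a unitary can extract. It equals $\mathcal W={\rm Tr}[H_S(\rho_{\rm eq}-\rho_{\rm pas})]$, where the passive state $\rho_{\rm pas}$ has the populations of $\rho_{\rm eq}$ in decreasing order. In a cycle, the battery is discharged to $\rho_{\rm pas}$ and recharged to $\rho_{\rm eq}$. These two states have the same entropy, and $H_S^*=-\beta^{-1}\ln\rho_{\rm eq}+{\rm const}$ on the range of $\Pi_N$. Equation~\eqref{work} then gives the work and the efficiency of the cycle,
\begin{equation}\label{cycle}
W_{\rm tot}=\mathcal W+\beta^{-1}D(\rho_{\rm pas}\|\rho_{\rm eq}),\qquad \eta=\frac{\mathcal W}{W_{\rm tot}},
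\end{equation}
with $D(\rho\|\rho')={\rm Tr}[\rho\ln\rho-\rho\ln\rho']$.

\section{Model}\label{sec3}

The atom has levels $\ket g,\ket e,\ket h$ with frequencies $\omega_g<\omega_e<\omega_h$. We take the interaction of Ref.~\cite{BSB} and let its real coefficients depend on the dimensionless position $z=t/\tau$ of the atom:
\begin{equation}\label{Hint}
H_{\rm int}(t)=\hbar\big[\Omega(z)e^{-i\omega_Lt}\ket h\!\bra g+g(z)\ket h\!\bra e a+{\rm H.c.}\big]+\hbar\epsilon(z)\ket g\!\bra g .
\end{equation}
Here $\Omega$ is the laser amplitude, $g$ is the cavity coupling and $\epsilon$ is a Stark shift. The profiles are fixed in the laboratory, so nothing is synchronized with the atoms. We set
\[
\omega_{eg}=\omega_e-\omega_g,\qquad \omega_L=\omega+\omega_{eg},\qquad \delta=\omega_h-\omega_e-\omega>0 .
\]
Consider the frame rotating with $H_S+H_B-\hbar\delta\ket h\!\bra h$. The state $\ket{e,0}$ is uncoupled, and the triplet $(\ket{g,n},\ket{h,n},\ket{e,n+1})$ evolves with $\hbar\mathsf H_n(z)$, where
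\begin{equation}\label{triplet}
\mathsf H_n(z)=\begin{pmatrix}\epsilon(z)&\Omega(z)&0\\ \Omega(z)&\delta&g(z)\sqrt{n+1}\\ 0&g(z)\sqrt{n+1}&0\end{pmatrix}.
\end{equation}

Until section~\ref{sec6} we work in the dispersive regime of Refs.~\cite{Santos2001,BSB}, with $g$ constant along the path and $\delta$ much larger than the other entries of Eq.~\eqref{triplet}. Eliminating $\ket h$ turns the atom into a qubit. In the doublet $(\ket{g,n},\ket{e,n+1})$ the diagonal entries become $\epsilon-\Omega^2/\delta$ and $-\chi(n+1)$, with $\chi=g^2/\delta$, and the off-diagonal entry becomes $-g\Omega\sqrt{n+1}/\delta$. We parametrize the Stark shift as
\begin{equation}\label{nu}
\epsilon(z)=\Omega(z)^2/\delta-\chi\,[\nu(z)+1].
\end{equation}
Up to a multiple of the identity, the Hamiltonian of the doublet is then $\hbar h_n(z)$, with
\begin{equation}\label{doublet}
h_n(z)=\frac\chi2\,[n-\nu(z)]\,\sigma_z-\frac{g\,\Omega(z)}{\delta}\sqrt{n+1}\,\sigma_x .
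\end{equation}
Thus $\nu(z)$ is the photon number that is resonant at position $z$. We write
\[
T_n(\tau)=|\bra{e,n+1}U_\tau\ket{g,n}|^2
\]
for the probability that a crossing flips the $n$-th doublet. By unitarity, the reverse flip has the same probability.

Fix an integer $N\geq1$ and a number $r\geq1$, and let the path be $-z_0\le z\le rz_0$. We choose the profiles freely for $z<0$ and impose the \emph{echo condition}
\begin{equation}\label{echo}
\Omega(rz)=-\frac{\Omega(-z)}{r},\qquad \nu(rz)-N=-\frac{\nu(-z)-N}{r},\qquad 0<z\le z_0 .
\end{equation}
For $r=1$, it says that $\Omega$ and $\nu-N$ are odd functions. In general it gives $r\,h_N(rz)=-h_N(-z)$. The propagator $X(z)$ of the $N$-th doublet from $-z$ to $rz$ therefore obeys
\[
\frac{dX}{dz}=-i\tau\big[r\,h_N(rz)X+X\,h_N(-z)\big]=i\tau\,[h_N(-z),X],\qquad X(0)=1 .
\]
The solution is $X(z)=1$, and so
\begin{equation}\label{barrier}
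T_N(\tau)=0\quad\text{for every }\tau .
\end{equation}
If a calibration error adds a term $e(z)$ to $h_N(z)$, Duhamel's formula gives $T_N\le(\tau\int\|e(z)\|\,dz)^2$. The leakage is then of second order in the error.

The other doublets are not refocused, because their extra detuning $\Delta_n=\chi(n-N)$ has the same sign in both halves. The simplest example has $r=1$, $z_0=1/2$, $\nu=N$ and $\Omega(z)=-\Omega_L\,{\rm sgn}\,z$. This is the Hamiltonian of Ref.~\cite{BSB} with one change: the laser phase jumps by $\pi$ at the center of the cavity. Put
\[
G_n=\frac{g\Omega_L}{\delta}\sqrt{n+1},\qquad \Omega_n^2=\frac{\Delta_n^2}4+G_n^2 .
\]
The two halves have propagators $\cos(\Omega_n\tau/2)-i\sin(\Omega_n\tau/2)(\Delta_n\sigma_z/2\mp G_n\sigma_x)/\Omega_n$. In their product the only off-diagonal term comes from $[\sigma_z,\sigma_x]=2i\sigma_y$, and we get
\begin{equation}\label{square}
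T_n(\tau)=\frac{\Delta_n^2G_n^2}{\Omega_n^4}\sin^4\frac{\Omega_n\tau}2 .
\end{equation}
For $n\neq N$ this vanishes only at isolated values of $\tau$. In the selective limit of Ref.~\cite{BSB} the resonant doublet is the only one that moves. Here it is the only one that stays still.

\section{Dissipative charging of the cavity}\label{sec4}

Let $p_g$ and $p_e$ be the thermal populations of the qubit, and define
\[
b=\beta\hbar\omega_{eg}=\ln(p_g/p_e),\qquad v_0=p_g-p_e=\tanh(b/2),\qquad T(\tau)=\min_{0\le n<N}T_n(\tau).
\]
For the dynamics \eqref{doublet}, with any profiles satisfying Eq.~\eqref{echo}, our main results are the following.
\begin{itemize}
\item For every $\tau$, the cavity has the equilibrium state
\begin{equation}\label{rhoN}
\rho_N=\frac{e^b-1}{e^{b(N+1)}-1}\sum_{n=0}^Ne^{bn}\ket n\!\bra n .
\end{equation}
\item Its ergotropy, and the work and efficiency of the cycle, are
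\begin{gather}
\mathcal W_N=\hbar\omega\Big[(N+1)\coth\frac{(N+1)b}2-\coth\frac b2\Big]\geq\hbar\omega\Big(N-\frac2b\Big),\label{erg}\\
W_{\rm tot}=\frac{\omega_L}{\omega}\,\mathcal W_N,\qquad \eta=\frac{\omega}{\omega_L}=\Big[1+\frac{b}{\beta\hbar\omega}\Big]^{-1}.\label{eff}
\end{gather}
\item Let $\rho^{(0)}$ be diagonal, with weight $q$ on the levels $n>N$. For any sequence $\tau_1,\tau_2,\dots$ and any $0<s<b$,
\begin{equation}\label{conv}
\|\rho^{(k)}-\rho_N\|_1\le2q+\xi_k,\qquad \xi_k=2Ne^{sN}\prod_{i=1}^k\big[1-\gamma(s)T(\tau_i)\big],
\end{equation}
where $\gamma(s)=1-p_ge^{-s}-p_ee^{s}>0$. In particular, if $q=0$ and $\sum_iT(\tau_i)=\infty$, the cavity converges to $\rho_N$.
\end{itemize}

To prove the first statement, note that $a^\dag a-\ket e\!\bra e$ is constant on each doublet. The first relation in Eq.~\eqref{comm} thus holds with $H_S^*=-\hbar\omega_{eg}a^\dag a$, as found in Ref.~\cite{BSB}. The obstacle there was that $e^{-\beta H_S^*}$ has no trace. Equation~\eqref{barrier} supplies the second relation in Eq.~\eqref{comm} with finite $N$, and Eq.~\eqref{rhoN} follows.

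The passive state of $\rho_N$ is obtained by the reflection $n\to N-n$. Its mean photon number is
\[
n_{\rm pas}=\frac1{e^b-1}-\frac{N+1}{e^{b(N+1)}-1},
\]
so $\mathcal W_N=\hbar\omega(N-2n_{\rm pas})$, which is the equality in Eq.~\eqref{erg}. The inequality uses $1\le\coth x\le1+1/x$. Since $H_S-H_S^*=\hbar\omega_La^\dag a$, Eq.~\eqref{work} says that each stored photon costs one laser photon. This gives Eq.~\eqref{eff}.

For $N=1$ we recover the ergotropy $\hbar\omega\tanh(b/2)$ and the efficiency $\omega/\omega_L$ of the selective limit of Ref.~\cite{BSB}. In that limit, raising $\eta$ toward one by lowering $\omega_{eg}$ makes the ergotropy vanish. Here the choice $b=N^{-1/2}$ gives $\mathcal W_N\geq\hbar\omega(N-2\sqrt N)$ together with $\eta\to1$.

We now prove the third statement. Each operator $\bra jU_\tau\ket{j'}$, with $j,j'\in\{g,e\}$, shifts the photon number by a fixed amount, so diagonal states stay diagonal. The populations $P_n$ follow a Markov chain in which $n\to n+1$ has probability $p_gT_n$ and $n+1\to n$ has probability $p_eT_n$. We pass to the cumulative sums $F_n=\sum_{m\le n}P_m$, a standard device for such chains~\cite{Siegmund}. One crossing changes them to
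\begin{equation}\label{cumul}
F_n'=F_n-T_n(p_gP_n-p_eP_{n+1})=(1-T_n)F_n+T_n(p_gF_{n-1}+p_eF_{n+1}),
\end{equation}
with $F_{-1}=0$. By Eq.~\eqref{barrier}, $F_N=1-q$ at all times.

Let $F_n^{\rm eq}$ be the cumulative sums of $\rho_N$, and put $u_n=F_n-(1-q)F_n^{\rm eq}$. For $0\le n<N$ the $u_n$ obey the same linear recursion, with $u_{-1}=u_N=0$. Its coefficients are nonnegative. Hence, if $|u_n|\le Ce^{sn}$ before a crossing, then afterwards
\[
|u_n'|\le Ce^{sn}\big[1-T_n+T_n(p_ge^{-s}+p_ee^s)\big]\le Ce^{sn}\big[1-\gamma(s)T(\tau)\big].
\]
Here $\gamma(s)>0$ because $\gamma$ is strictly concave and vanishes at $0$ and $b$. Initially we may take $C=1$. After $k$ crossings,
\begin{equation}\label{block}
\sum_{n=0}^N\big|P_n-(1-q)P_n^{\rm eq}\big|=\sum_{n=0}^N|u_n-u_{n-1}|\le2\sum_{n=0}^{N-1}|u_n|\le\xi_k .
\end{equation}
The weight above $N$ and the factor $1-q$ each add at most $q$ to the distance from $\rho_N$. This proves Eq.~\eqref{conv}.

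In an atomic beam the velocities are independent and identically distributed. The averaged state then obeys Eq.~\eqref{cumul} with the mean values $\overline{T_n}$, and $T(\tau_i)$ can be replaced by $\overline T=\min_{n<N}\overline{T_n}$. For the profile of Eq.~\eqref{square}, $\overline T>0$ for every velocity distribution with a density, so no velocity selection is needed.

Let the number of atoms be $K$, or let it be Poisson distributed with mean $K$. In both cases the averaged error is at most $2N\exp[sN-\gamma(s)\overline TK]$. For $0\le s\le1$ we have $\gamma(s)=v_0\sinh s+1-\cosh s\geq v_0s-s^2$. Taking $s=v_0/\sqrt N$ with $N\geq2$, we find that the error is at most $\xi$ once
\begin{equation}\label{K}
K\geq\frac{N}{v_0\overline T}\;\frac{1+\ln(2N/\xi)/(v_0\sqrt N)}{1-1/\sqrt N}.
\end{equation}
For large $N$, about $N/(v_0\overline T)$ atoms charge the battery.

Recharging from the passive state has $q=0$. A first charge from the thermal state has $q=e^{-\beta\hbar\omega(N+1)}$, and this small part of the distribution gains at most one photon per atom. The reflection $n\to N-n$ extracts the energy $\hbar\omega\sum_{n\le N}(2n-N)P_n$. With Eqs.~\eqref{block} and \eqref{work}, the ergotropy and the work of the first charge satisfy
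\begin{equation}\label{thermal}
\mathcal W\geq(1-q)\mathcal W_N-\hbar\omega N\xi,\qquad W\le\hbar\omega_L(N+qK).
\end{equation}
Take $\xi=1/N$ and $K$ at the threshold \eqref{K}, with $b$ fixed and $\overline T$ bounded away from zero. The ratio of these two bounds then tends to $\omega/\omega_L$ as $N\to\infty$.

\subsection*{Limit of complete transfer}

The echo condition leaves the first half of the path free, and we use this freedom to bring $\overline T$ close to one. Take $z_0=2\ell$ and, for $-2\ell\le z<0$,
\begin{equation}\label{sech}
\Omega(z)=\Omega_L\sech(z+\ell),\qquad \nu(z)=\frac{N-1}2+\frac N2\tanh(z+\ell),\qquad \Omega_L^2\geq\frac{Ng^2}8 .
\end{equation}
While the atom crosses this first laser beam, the resonance sweeps the interval $(-\tfrac12,N-\tfrac12)$. By Eq.~\eqref{echo} the second beam has the same shape, with time scale $r\tau$, and sweeps $(N+\tfrac1{2r},N+\tfrac{2N+1}{2r})$.

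Each beam realizes the Demkov-Kunike model~\cite{DK,HC}, which is also used for band-selective inversion of nuclear spins~\cite{SJH}. For the Hamiltonian $\frac\hbar2[\alpha\pm\mu\tanh(t/\tau)]\sigma_z\pm\hbar G\sech(t/\tau)\sigma_x$ on the whole time axis, the flip probability is
\begin{equation}\label{DKformula}
\mathcal P=\frac{\cosh(\pi\tau\mu)-\cos\big(\pi\tau\sqrt{4G^2-\mu^2}\big)}{\cosh(\pi\tau\mu)+\cosh(\pi\tau\alpha)} .
\end{equation}
In our case $\mu/\chi$ is the half-width of the swept interval, and $|\alpha|/\chi$ is the distance from $n$ to its center.

If $n$ lies outside the interval at a distance $d$, then $|\alpha|=\mu+\chi d$ and
\begin{equation}\label{outside}
\mathcal P\le\frac{2\cosh(\pi\tau\mu)}{\cosh(\pi\tau\alpha)}\le4e^{-\pi\chi\tau d}.
\end{equation}
For the first beam and $0\le n<N$, we have instead $\mu=\chi N/2$ and $|\alpha|\le\mu-\chi/2$. The condition on $\Omega_L$ gives $4G_n^2\geq\chi\mu$, and so $\mu^2-4G_n^2\le(\mu-\chi/2)^2$. The cosine in Eq.~\eqref{DKformula} is then at most $\cosh[\pi\tau(\mu-\chi/2)]$, whether its argument is real or imaginary. Therefore
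\begin{equation}\label{inside}
1-\mathcal P\le\frac{2\cosh[\pi\tau(\mu-\chi/2)]}{\cosh(\pi\tau\mu)}\le4e^{-\pi\chi\tau/2}.
\end{equation}

Two successive unitaries with flip probabilities $\mathcal P_1$ and $\mathcal P_2$ give $\sqrt{1-T_n}\le\sqrt{1-\mathcal P_1}+\sqrt{\mathcal P_2}$ and $\sqrt{T_n}\le\sqrt{\mathcal P_1}+\sqrt{\mathcal P_2}$. For $n<N$, Eq.~\eqref{outside} applies to the second beam with $\tau$ replaced by $r\tau$, and $rd\geq3/2$. By Duhamel's formula, cutting off the tails of a beam changes its amplitudes by at most $G_n\tau\int_{|x|>\ell}\sech x\,dx\le4G_n\tau e^{-\ell}$. Altogether,
\begin{equation}\label{transfer}
\sqrt{1-T_n(\tau)}\le4e^{-\pi\chi\tau/4}+8G_n\tau e^{-\ell},\qquad 0\le n<N .
\end{equation}
The first term does not depend on $N$. Widening the profiles multiplies every $\tau$ by the same factor. For any velocity distribution, we can thus bring $\overline T$ as close to one as we wish by widening the profiles and then increasing $\ell$. Atoms that are too fast may fail to add a photon, but by Eq.~\eqref{barrier} they never push the cavity past $N$.

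A stretched echo also keeps the levels above $N$ from being pumped. If $r\geq N+2$ and $n>N$, the first beam has $d\geq3/2$ and the second has $rd\geq3/2$. Then
\[
\sqrt{T_n(\tau)}\le4e^{-3\pi\chi\tau/4}+8G_n\tau e^{-\ell},\qquad n>N .
\]
This suppresses the runaway that follows a stray excitation above an ordinary trapping state~\cite{SR}, at the price of a longer path.

\section{Limits on equilibrium charging}\label{sec5}

\subsection*{Efficiency at a given speed}

Consider any cavity battery that satisfies Eq.~\eqref{comm} with some finite $N$, keeps diagonal states diagonal, and changes the photon number by at most one per atom. The atomic levels, the driving fields and the function $f$ are arbitrary. Equation~\eqref{comm} need only hold for the values of $\tau$ present in the beam, so protocols with tuned interaction times are included.

Start from $\rho_{\rm pas}$ and let the atoms arrive as a Poisson process. Suppose that the mean photon number has grown by $\mathcal N>0$ when the mean number of atoms is $K$. We call $v=\mathcal N/K$ the speed, and $x=\hbar\omega\mathcal N/\mathcal W$ is the fraction of the charge delivered. Then
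\begin{equation}\label{bound}
\eta\le\Big[1+\frac{2x}{\beta\hbar\omega}\artanh v\Big]^{-1}.
\end{equation}

This is a consequence of the speed limit for Markov processes~\cite{SFS,Lee,VS}, whose short derivation we recall. Let $M$ be the velocity-averaged transition matrix. The populations obey $dP/dK=(M-1)P$, with upward and downward flows $J_n^+=M_{n+1,n}P_n$ and $J_n^-=M_{n,n+1}P_{n+1}$. An invariant distribution of a nearest-neighbor chain satisfies detailed balance, so
\[
-\frac{d}{dK}D(P\|P^{\rm eq})=\sum_n(J_n^+-J_n^-)\ln\frac{J_n^+}{J_n^-}.
\]
Put $A^\pm=\int_0^K\sum_nJ_n^\pm\,dK'$. We have $A^+-A^-=\mathcal N$. We also have $A^++A^-\le K$, because each atom causes at most one jump. Integrating and using the log-sum inequality,
\[
D(\rho_{\rm pas}\|\rho_{\rm eq})\geq(A^+-A^-)\ln\frac{A^+}{A^-}=2\mathcal N\artanh\frac{\mathcal N}{A^++A^-}\geq2\mathcal N\artanh v .
\]
Inserting this in Eq.~\eqref{cycle} gives Eq.~\eqref{bound}.

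Our battery saturates the bound. Fix $b$, put $\xi=1/N$, and take $K$ at the threshold \eqref{K}. The mean photon number differs from its equilibrium value by $|\sum_{n<N}u_n|\le\xi/2$. Hence $x\to1$ and $v/(v_0\overline T)\to1$ as $N\to\infty$. With the profiles \eqref{sech} we can let $\overline T\to1$, so that $v\to\tanh(b/2)$. The right side of Eq.~\eqref{bound} then tends to the efficiency \eqref{eff}. Since $b>0$ can be chosen through $\omega_{eg}$, the best efficiency of a complete charge at any speed $0<v<1$ is
\begin{equation}\label{opt}
\eta_{\rm opt}(v)=\Big[1+\frac1{\beta\hbar\omega}\ln\frac{1+v}{1-v}\Big]^{-1},
\end{equation}
and it is approached with unbounded capacity and without control of the interaction times.

The equilibrium assumption matters here. Flipping every outgoing atom would recover the energy $\hbar\omega_{eg}$ per stored photon while the cavity charges, but the flips would go on consuming work once it is full.

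\subsection*{Possible equilibrium states}

The term $2q$ in Eq.~\eqref{conv} raises the question of whether a better design could give a charged equilibrium that attracts every initial state. For diagonal equilibria that are independent of the velocity, the answer is no.

Let the atom have finitely many levels $\ket j$, with energies $E_j$. Let the interaction-picture Hamiltonian be a finite sum of terms $c(t/\tau)e^{i\varpi t}A$. Each profile $c$ is bounded and has bounded support, each $\varpi$ is a fixed frequency, and each $A$ is an atomic operator times $1$, $a$ or $a^\dag$. This covers dipole coupling with any finite set of lasers, with or without the rotating wave approximation. Suppose that $[U_\tau,f(a^\dag a)+H_B]=0$ on the whole Hilbert space for all $\tau$ in some interval. We claim that there is a single constant $\lambda$ such that
\begin{equation}\label{rigid}
f(n')-f(n)=\lambda(n'-n)\quad\text{whenever a crossing can take $n$ photons to $n'$.}
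\end{equation}

The Dyson term of order $p$, applied to $\ket{j,n}$, has norm at most $C(\tau)^p\sqrt{(n+p)!/n!}\,/p!$, where $C(\tau)$ is locally bounded for complex $\tau$. The series converges, so the amplitudes $\bra{j',n+m}U_\tau\ket{j,n}$ are entire functions of $\tau$. The term of order $p$ is $O(\tau^p)$. Each Taylor coefficient is therefore a matrix element of a polynomial in $a$ and $a^\dag$ that does not depend on $n$. Both facts also hold for the effective model \eqref{doublet}, whose Hamiltonian is polynomial in $a,a^\dag$ and has finite invariant blocks.

By normal ordering, such a matrix element equals $\sqrt{(n+m)!/n!}$ times a polynomial in $n$ when $m>0$, and the case $m<0$ is analogous. It thus vanishes either for all $n$ or for finitely many. Suppose that the transition $\ket{j,n}\to\ket{j',n+m}$, with $m\neq0$, is possible for one value of $n$. Then one of its Taylor coefficients is nonzero for that $n$ and for all large $n$. For each of these $n$ the amplitude is nonzero somewhere in the given interval, and the commutation relation forces
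\[
f(n+m)-f(n)=E_j-E_{j'} .
\]
Since this holds for all large $n$, the limit $\lambda=\lim_{n\to\infty}f(n)/n$ exists and equals $(E_j-E_{j'})/m$. The limit does not depend on which transition we chose, which proves Eq.~\eqref{rigid}.

Group the Fock levels into classes connected by possible transitions. The weight of each class is conserved, and by Eq.~\eqref{rigid} the equilibrium populations in a class are proportional to $e^{-\beta\lambda n}$. There are two consequences.
\begin{itemize}
\item If the equilibrium attracts all initial states, there is only one class. Normalization then requires $\lambda>0$, so the state is passive and its ergotropy is zero.
\item If each atom exchanges at most one photon, the class of the vacuum is either the whole ladder or $\{0,\dots,N\}$. Its equilibrium is charged only in the second case with $\lambda<0$. It is then the state \eqref{rhoN}, with $b=-\beta\lambda$.
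\end{itemize}
In this setting an exactly blocked transition is necessary, and the echo produces every charged equilibrium that single-photon exchange can reach from the vacuum.

\section{Charging beyond the dispersive regime}\label{sec6}

Equation~\eqref{barrier} is exact for the effective model, and we do not claim it for the three-level Hamiltonian \eqref{triplet} at finite $\tau$. For slow atoms, however, the same charging process follows directly from Eq.~\eqref{triplet}, for any ratios between $\delta$, $g$ and $\Omega$. The argument tracks the order of the dressed levels, as in Stark-chirped adiabatic passage~\cite{Amniat}.

We use the adiabatic theorem in the following form~\cite{Kato,JRS}. Let $\mathsf H(z)$ be a smooth Hermitian matrix with nondegenerate spectrum on a compact interval. The evolution generated by $\tau\mathsf H(z)$ takes the $j$-th initial eigenvector to the $j$-th final eigenvector, up to a phase and an error $O(1/\tau)$.

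With the laser off, $\ket{g,n}$ is an eigenvector of $\mathsf H_n$ with eigenvalue $\epsilon$. The dressed states that come from $\ket{e,n+1}$ and $\ket{h,n}$ have eigenvalues $-\zeta_n$ and $\delta+\zeta_n$, where
\[
\zeta_n=\sqrt{\delta^2/4+g^2(n+1)}-\delta/2
\]
increases strictly with $n$. Take smooth profiles with three stages. First, with the laser off, the cavity coupling rises from $0$ to $g$ and the Stark shift goes from $0$ to $\epsilon_1$. Second, at constant $g$, the atom crosses a laser beam whose amplitude vanishes only at the two ends of the stage, while the Stark shift moves from $\epsilon_1$ to $\epsilon_2$. Third, with the laser off, both return to zero. We require only
\begin{equation}\label{window}
-\zeta_0<\epsilon_1<\delta,\qquad -\zeta_N<\epsilon_2<-\zeta_{N-1}.
\end{equation}
In the dispersive regime, the sweep in Eq.~\eqref{sech} has end values in these ranges.

In the first and third stages $\ket{g,n}$ is decoupled, and the other two levels are separated by at least $\delta$. Inside the second stage $\mathsf H_n$ is tridiagonal with nonzero off-diagonal entries. An eigenvector for a given eigenvalue is then fixed by its first component, so the spectrum is nondegenerate. By Eq.~\eqref{window}, it is also nondegenerate at the two ends.

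At the start of the second stage, $\ket{g,n}$ is the middle level for every $n$. At the end, it is the lowest level if $n<N$ and the middle level if $n\geq N$. The dressed $\ket{h,n}$ is the highest level at both ends. Up to phases and errors $O(1/\tau)$ for each $n$, a crossing therefore acts as
\[
\ket{g,n}\leftrightarrow\ket{e,n+1}\quad\text{for }n<N,
\]
and leaves all other basis states unchanged.

Diagonal cavity states again stay diagonal. On the levels $n\le N$, their transition probabilities differ by $O(\tau^{-2})$ from those of section~\ref{sec4} with $T_N=0$ and $T_n=1-p_h$ for $n<N$. Here $p_h<e^{-\beta\hbar\omega}$ is the thermal population of $\ket h$, and $p_g,p_e$ are normalized within the two lower levels. If all crossings have time scale at least $\tau$, the probability of any unwanted transition in $k$ crossings is $O(k/\tau^2)$. Hence
\[
\|\rho^{(k)}-\rho_N\|_1\le2q+2Ne^{sN}\big[1-\gamma(s)(1-p_h)\big]^k+Ck/\tau^2,
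\]
where $C$ depends on $N$ and on the Hamiltonian, but not on $k$ or $\tau$. The energy exchanged per crossing is bounded, so for $q=0$ the work differs from its ideal value by $O(k^2/\tau^2)$.

Slow three-level atoms thus approach the ergotropy \eqref{erg} and the efficiency \eqref{eff}, at a speed reduced only by the factor $1-p_h$. The conditions \eqref{window} are strict inequalities, so they tolerate small errors in the fields and couplings. Slow atoms do not need the second beam. Its role in the effective model is to make the equilibrium exact at all velocities.

\section{Conclusions}\label{sec7}

We have shown that a cavity crossed by thermal, laser-driven atoms can have a charged equilibrium of any capacity. In the effective model of Ref.~\cite{BSB}, one sign change of the laser is enough to replace a metastable inversion of two levels by an exact inversion of $N+1$ levels, for every atomic velocity. With a swept Stark shift, about $N\coth(b/2)$ atoms charge the battery, and the efficiency approaches the optimum \eqref{opt} for its speed. The exponentially small thermal weight above $N$ does not relax, and section~\ref{sec5} shows that no diagonal, velocity-independent charged equilibrium attracts all states.

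The exact statements assume the effective Hamiltonian and calibrated static profiles, and the three-level result is asymptotic in the crossing time. The optimality refers to the charge per atom in the class of section~\ref{sec5}, and does not cover coherent or time-programmed charging. Cavity losses would turn the equilibrium into a steady state with a nonzero cost, which we have not analyzed.

To indicate the scales, take $N=10$, $r=1$, $\Omega_L^2=Ng^2/8$, $\chi\tau=5$ and $\ell=9$. Equation~\eqref{transfer} then guarantees $T_n>0.99$ for all $n<N$, with a crossing time $4\ell\tau=180/\chi$. For the Rydberg values quoted in Ref.~\cite{BSB}, $g/2\pi=50$~kHz and $\delta/2\pi=1$~MHz, this is about $11$~ms per atom. Losses during a full charge would then matter even for a photon lifetime of one second. A shift $\chi/2\pi$ of order $1$~MHz, as found in superconducting circuits, would shorten each interaction to about $30~\mu$s.

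\end{document}
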